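\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[top=1.4in,bottom=1.4in,left=1in,right=1in]{geometry}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}
\newcommand\K{\mathcal{K}}
\newcommand\F{\mathcal{F}}
\newcommand\E{\mathcal{E}}
\renewcommand\S{\mathbb{S}}
\newcommand\T{\mathbb{T}}
\newcommand\D{\mathbb{D}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{bisprincipal}{Theorem 1.1 (bis)}
\newtheorem*{biskernel}{Theorem 1.2 (bis)}
\newtheorem*{bisexotic}{Theorem 1.4 (bis)}
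\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization of the article}
\numberwithin{equation}{section}

\title{Exotic Tori as Leaves of Singular Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a singular Riemannian foliation with compact aspherical leaves on a closed simply connected manifold, F.~Galaz-Garc\'ia and M.~Radeschi proved that the principal leaves are homeomorphic to tori. We answer the question of whether exotic tori occur as leaves, in every codimension and for every leaf dimension other than four. A principal leaf is always diffeomorphic to the standard torus. On the other hand, every exotic torus of dimension at least five is an exceptional leaf of some such foliation. The first result is obtained by extending a monodromy class of the regular stratum across the singular strata. It also determines how much fundamental group a manifold needs in order to carry a given exotic torus as a principal leaf.
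\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Foliations by aspherical manifolds}
A singular Riemannian foliation (SRF, for short) with compact aspherical leaves is called an {\em A-foliation}. The model is the partition into orbits of an isometric torus action. F.~Galaz-Garc\'ia and M.~Radeschi introduced this class in \cite{GR}, and proved that on a closed simply connected manifold the principal leaves are homeomorphic to tori.

From dimension five on there are {\em exotic tori}, that is, smooth manifolds homeomorphic but not diffeomorphic to $\T^n=\R^n/\Z^n$ (see \cite{HS,HW}). The simplest ones are the connected sums $\T^n\#\Sigma$ with an exotic sphere. This leads to the following question, which goes back to \cite{GR}:

\smallskip
\centerline{\em Can an exotic torus be a leaf of an A-foliation on a simply connected manifold?}
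\smallskip

The results known to us point in both directions. In codimension one \cite{GR}, and in codimension two by a theorem of D.~Corro \cite{Cor}, such a foliation comes from a smooth torus action, so the answer is negative. F.~T.~Farrell and X.~Wu \cite{FW} constructed smooth bundles whose fibres are exotic tori and whose closed total spaces have finite abelian fundamental group. As far as we know, the simply connected case has remained open in codimension greater than two.

\subsection{Extending a class across the strata}
J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak proved in \cite{RSW} that the \'Alvarez classes of the strata of an SRF are the restrictions of a single class of degree one on the ambient manifold $X$. The compatibility is checked on the sphere bundle of each singular stratum, where the compactness of the structure group is decisive. If $X$ is simply connected the global class vanishes, and so every stratum is taut, although the strata need not be simply connected.

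We apply their scheme to a different class of degree one. Let $L$ be a principal leaf and $x\in L$. The regular stratum carries a monodromy with values in the group $\Mod(L,x)$ of isotopy classes of diffeomorphisms fixing $x$. When $L$ is a homotopy torus, we prove that this monodromy extends to $X$ (Theorem~\ref{th:gluing}). The only sphere bundles which could obstruct the extension are circle bundles. Their compact structure group provides a circle action on the leaf, and this action removes the obstruction. It follows that a loop of $L$ which is contractible in $X$ belongs to the subgroup
$$
G(L)=\operatorname{Im}\bigl(\pi_1(\Diff(L),\mathrm{id})\longrightarrow\pi_1(L,x)\bigr)
$$
given by evaluation at $x$. We then compute $G(L)$ by smoothing theory.

\subsection{Main results}
The answer to the question depends on the type of the leaf. For principal leaves it is negative.

\begin{theorem}\label{th:principal}
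Let $\K$ be an A-foliation on a closed simply connected manifold, and let $L$ be a principal leaf, of dimension $n$. If $n\neq4$, then $L$ is diffeomorphic to $\T^n$. If $n=4$, then $\S^1\times L$ is diffeomorphic to $\T^5$.
\end{theorem}

We do not decide whether $L$ itself is standard when $n=4$. Remark~\ref{rem:four} reduces that case to a question about the $4$-manifold $L$ alone. Theorem~\ref{th:principal} is deduced from the next result, in which the ambient manifold is arbitrary. A {\em homotopy torus} is a closed smooth manifold homotopy equivalent to a torus.

\begin{theorem}\label{th:kernel}
Let $L$ be a homotopy torus and $H$ a subgroup of $\pi_1(L)$. The following statements are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $L$ is a principal leaf of an SRF with compact leaves on a closed manifold $X$, and $H$ is the kernel of $\pi_1(L)\to\pi_1(X)$;
\item $H\subset G(L)$.
\end{enumerate}
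\end{theorem}

In particular, the fundamental group in the examples of Farrell and Wu cannot be removed. For connected sums we find its least possible size.

\begin{corollary}\label{cor:order}
Let $\Sigma$ be a homotopy $n$-sphere of order $k$, with $n\ge5$. If $\T^n\#\Sigma$ is a principal leaf of an SRF with compact leaves on a closed manifold $X$, then a subgroup of $\pi_1(X)$ maps onto $(\Z/k\Z)^n$. There are examples with $\pi_1(X)\cong(\Z/k\Z)^n$.
\end{corollary}

For leaves with holonomy the answer is positive, with no restriction on the smooth structure.

\begin{theorem}\label{th:exotic}
Every exotic torus of dimension $n\ge5$ is a leaf of a regular A-foliation of codimension $2n-2$ on a closed simply connected manifold. For $\T^n\#\Sigma$ the codimension can be taken to be $4$.
\end{theorem}

Hence the homogeneity theorem of \cite{Cor} does not extend to codimension four (Example~\ref{ex:eleven}).

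Several ingredients have a history. The group $G(L)$ is the smooth version of Gottlieb's evaluation subgroup \cite{Got}, and its relation to $\Mod(L,x)$ is Birman's exact sequence \cite{Bir}. For a fibre bundle, the implication (a)$\Rightarrow$(b) of Theorem~\ref{th:kernel} is the classical fact that the boundary of $\pi_2$ of the base consists of traces of loops of diffeomorphisms. The influence of the strata of codimension two on $\pi_1(L)$ was found in \cite{GR}. Killing smoothing invariants of tori by finite coverings is also classical, see \cite{HS,FJ}. We need that device for families over a circle.

\begin{org}
Section~\ref{sec:srf} recalls the facts about SRFs that we use. In Section~\ref{sec:tori} we recall the smoothing theory of tori and compute $G(L)$. Section~\ref{sec:monodromy} introduces the pointed monodromy and extends it across the singular strata. The results on principal leaves are proved in Section~\ref{sec:principal}, and the exotic leaves are constructed in Section~\ref{sec:exceptional}. The Appendix contains a lemma of obstruction theory needed for that construction.
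\end{org}

\section{Singular Riemannian Foliations}\label{sec:srf}

Our general reference is \cite[Chapter 6]{Mol}. From now on, $X$ is a closed connected manifold and all leaves are compact.

\subsection{SRFs and their strata}
An {\em SRF} on $X$ is a partition $\K$ into connected submanifolds, the {\em leaves}, with two properties. The smooth vector fields tangent to the leaves span the tangent space of every leaf at every point. For some Riemannian metric, a geodesic orthogonal to one leaf is orthogonal to all the leaves that it meets.

Grouping the leaves by dimension and taking connected components, we get the {\em strata}. They are embedded submanifolds, finite in number, and the frontier of each one is a union of strata of smaller dimension. The leaves of maximal dimension form the {\em regular stratum} $R$, which is open and dense. The remaining strata and their leaves are called {\em singular}, and $\K$ is {\em regular} if $R=X$.

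A leaf $L_0\subset R$ has a finite holonomy group $\Gamma$. By Reeb stability, it has a saturated neighbourhood of the form
\begin{equation}\label{eq:reeb}
(\widetilde L_0\times\D)/\Gamma,
\end{equation}
where $\widetilde L_0$ is the holonomy covering and $\Gamma$ acts faithfully and orthogonally on the disk $\D$. The leaf $L_0$ is {\em principal} if $\Gamma$ is trivial, and {\em exceptional} otherwise. The principal leaves fill an open dense subset of $X$.

We shall use one global result.

\begin{theorem}[{\cite[Theorem A]{GR}}]\label{th:GR}
If $X$ is simply connected, then the fundamental group of a principal leaf is the product of an abelian group and a finite $2$-group.
\end{theorem}

\subsection{Structure group}
The sphere bundle of a singular stratum is a foliated bundle with compact structure group \cite[Lemma 2.3]{RSW}. We need this only around one leaf, where it is contained in the Slice Theorem of R.~Mendes and M.~Radeschi \cite[Theorem A]{MR}.

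That theorem states that any leaf $L_0$ has a saturated tubular neighbourhood which is foliated diffeomorphic to $P\times_Q V^{\varepsilon}$. Here $V^{\varepsilon}$ is a ball around the origin of a Euclidean space $V$, which carries an SRF $\E$ having $\{0\}$ as a leaf. The group $Q\subset\OO(V)$ preserves $\E$, and $P\to L_0$ is a principal $Q$-bundle. The leaves are the images of the products of $P$ with the leaves of $\E$.

The point leaves of $\E$ form a linear subspace $V_0$. The foliation $\E$ is the product of the foliation of $V_0$ by points with an SRF on $V_1=V_0^{\perp}$, whose leaves lie in spheres centred at the origin and whose only point leaf is the origin. The stratum of $L_0$ corresponds to $P\times_QV_0^{\varepsilon}$.

A {\em meridian} of a stratum of codimension two is the boundary of a small disk transverse to it. Its free homotopy class in $R$ is well defined up to orientation, because strata are connected.

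\begin{lemma}\label{lem:circle}
Every singular stratum $S$ has codimension at least two. If the codimension is two, then some principal leaf is the total space of a smooth circle bundle with structure group $\OO(2)$, whose fibres are meridians of $S$.
\end{lemma}
\begin{proof}
Take $L_0\subset S$. The codimension of $S$ is $\dim V_1>0$. The spheres of $V_1$ contain leaves of positive dimension, so $\dim V_1\ge2$. If equality holds, these leaves are the concentric circles. Since $Q$ preserves $V_0$ and $V_1$, the projection $P\times_QV\to P\times_QV_0$ is a plane bundle with structure group $\OO(2)$. A leaf of the tube outside $S$ consists of the vectors of a fixed length lying over a leaf of $S$. By density, one of those leaves is principal.
\end{proof}

\begin{lemma}\label{lem:position}
The regular stratum is connected, and $\pi_1(R)\to\pi_1(X)$ is onto. Its kernel is normally generated by the meridians of the strata of codimension two.
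\end{lemma}
\begin{proof}
A path transverse to all the strata misses the singular ones, by Lemma~\ref{lem:circle}. This gives the first two assertions. A disk with boundary in $R$ and transverse to all the strata misses the union $Z$ of those of codimension at least three. The set $Z$ is closed, and the strata of codimension two are closed in $X\setminus Z$. So the disk meets them in finitely many points, and its boundary is a product of conjugates of meridians and their inverses.
\end{proof}

\section{Smooth Structures on Tori}\label{sec:tori}

In this section $n\ge5$. We write $\S^1=\R/\Z$ and $W=\S^1\times\T^n$, and we denote by $\pr\colon W\to\T^n$ the projection. If $\theta$ is a smooth structure on the topological manifold $\T^n$, then $\T^n_{\theta}$ stands for the resulting smooth manifold.

\subsection{Smoothing theory}\label{subsec:smoothing}
Put $Y=\Top/\OO$. It is a $2$-connected infinite loop space with finite homotopy groups, and $\pi_n(Y)$ is the group of homotopy $n$-spheres (see \cite{BV}, \cite{KM} and \cite[Essay V, \S5]{KS}). In particular, the sets of homotopy classes $[\,\cdot\,,Y]$ are abelian groups.

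A smooth structure on $W$ is {\em sliced} if the projection $W\to\S^1$ is a smooth submersion for it, and hence a smooth bundle. We recall three results.

\begin{itemize}
\item[(S1)] {\em Classification} \cite[Essays I and IV]{KS}. A smooth structure $\theta$ on a torus $\T^m$, $m\ge5$, has an invariant $s(\theta)\in[\T^m,Y]$, which is zero for the standard structure. Two structures are concordant if and only if their invariants agree, and in that case they are diffeomorphic. We have
$$
s(E^*\theta)=E^*s(\theta),\qquad s(\S^1\times\theta)=\pr^*s(\theta),
$$
where $E$ is any smooth covering map between standard tori. The manifold $\T^n\#\Sigma$ is represented by a structure with invariant $u^*[\Sigma]$, where $u\colon\T^n\to\S^n$ has degree one.

\item[(S2)] {\em Topological rigidity} \cite{HW,FH}. For $m\ge5$, a homotopy $m$-torus is homeomorphic to $\T^m$, and a homeomorphism $\psi$ of $\T^m$ homotopic to the identity is pseudo-isotopic to the identity. Consequently, $\psi^*\theta$ is concordant to $\theta$ for every smooth structure $\theta$.

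\item[(S3)] {\em Families}. If two sliced structures $\Theta_0,\Theta_1$ on $W$ have the same invariant, then there is a diffeomorphism $W_{\Theta_0}\to W_{\Theta_1}$ which covers the identity of $\S^1$ and is homotopic to the identity of $W$.
\end{itemize}

Let us explain how (S3) is read off from the literature. Since $\T^n$ is parallelized, the space of its smooth structures is weakly equivalent to $\Map(\T^n,\Top(n)/\OO(n))$, by \cite[Essay V, \S2]{KS} or \cite{BL}. So sliced structures on $W$ are classified up to sliced concordance by $[W,\Top(n)/\OO(n)]$. The stabilization $\Top(n)/\OO(n)\to Y$ is $(n+2)$-connected \cite[Essay V, \S5]{KS}, and $\dim W=n+1$. Hence this set is $[W,Y]$, and the classifying element is the invariant of (S1). Finally, a sliced concordance is a smooth structure on $[0,1]\times W$ for which the projection to $[0,1]\times\S^1$ is a proper submersion. Trivializing it along $[0,1]$ gives the diffeomorphism, together with a homotopy to the identity.

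\subsection{Loops of diffeomorphisms}
Let $L$ be any closed connected manifold. A {\em loop of diffeomorphisms} is a smooth family $\varphi_t\in\Diff(L)$, $t\in\S^1$, with $\varphi_0=\mathrm{id}$. Its {\em trace} is the class of $t\mapsto\varphi_t(x)$ in $\pi_1(L,x)$. The traces form the subgroup $G(L)$ of the Introduction.

Now let $L$ be a homotopy $n$-torus. By (S2) we may write $L=\T^n_{\theta}$ and $\pi_1(L)=\Z^n$. Put $s=s(\theta)$. For $v\in\Z^n$ we consider the maps
$$
\sigma_v\colon W\to W,\quad\sigma_v(t,y)=(t,y+tv),\qquad\text{and}\qquad a_v=\pr\circ\,\sigma_v,
$$
and the class
\begin{equation}\label{eq:delta}
\delta_s(v)=a_v^*s-\pr^*s\in[W,Y].
\end{equation}

\begin{lemma}\label{lem:additive}
The class $\delta_s(v)$ is additive in $s$ and in $v$.
\end{lemma}
\begin{proof}
Pull-backs are homomorphisms, which gives the additivity in $s$. As $Y$ is an infinite loop space, the classes of $[W,Y]$ that vanish on $\{0\}\times\T^n$ form a group isomorphic to the fundamental group of the null component of $\Map(\T^n,Y)$. Under this isomorphism, $\delta_s$ is the homomorphism induced on $\pi_1(\T^n)$ by the continuous map $\tau\mapsto s(\cdot+\tau)-s(\cdot)$.
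\end{proof}

\begin{proposition}\label{prop:trace}
We have $G(L)=\ker\delta_s$.
\end{proposition}
\begin{proof}
Put $\Theta=\S^1\times\theta$. By (S1), the sliced structures $\Theta$ and $\sigma_v^*\Theta$ have invariants $\pr^*s$ and $a_v^*s$, respectively.

Let $v$ be the trace of a loop $\varphi_t$. Then $\Psi(t,y)=(t,\varphi_t(y))$ is a diffeomorphism of $W_{\Theta}$. It acts on $\pi_1(W)$ as $\sigma_v$ does. Since $W$ is aspherical, $\Psi=\sigma_v\circ\psi$ for a homeomorphism $\psi$ homotopic to the identity. By (S2), the structure
$$
\Theta=\Psi^*\Theta=\psi^*\sigma_v^*\Theta
$$
is concordant to $\sigma_v^*\Theta$. Hence $\delta_s(v)=0$.

Conversely, suppose that $\delta_s(v)=0$. By (S3), there is a diffeomorphism $g\colon W_{\Theta}\to W_{\sigma_v^*\Theta}$ over $\S^1$ which is homotopic to the identity. Then $\sigma_v\circ g$ is a diffeomorphism of $\S^1\times L$ of the form $(t,y)\mapsto(t,\varphi_t(y))$, and it is homotopic to $\sigma_v$. So $\varphi_0$ acts trivially on $\pi_1(L)$, and the loop $\varphi_0^{-1}\circ\varphi_t$ has trace $v$.
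\end{proof}

\begin{proposition}\label{prop:compute}
Let $L$ be a homotopy $n$-torus, $n\ge5$.
\begin{enumerate}[{\rm(i)}]
\item The subgroup $G(L)$ has finite index in $\pi_1(L)$.
\item We have $G(L)=\pi_1(L)$ if and only if $L$ is diffeomorphic to $\T^n$.
\item If $\Sigma$ is a homotopy $n$-sphere of order $k$, then $G(\T^n\#\Sigma)=k\Z^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $[\T^n,Y]$ is finite. If $ks=0$, Lemma~\ref{lem:additive} gives $\delta_s(kv)=\delta_{ks}(v)=0$ for all $v$. This proves (i) and the inclusion $k\Z^n\subset G(\T^n\#\Sigma)$.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. Denote by $p_i\colon\T^n\to\T^n$ the map that replaces the $i$-th coordinate by $0$, and define $\iota_i\colon\T^n\to W$ by $\iota_i(y)=(y_i,p_i(y))$. Then
\begin{equation}\label{eq:restrict}
\pr\circ\,\iota_i=p_i\qquad\text{and}\qquad a_v\circ\iota_i(y)=p_i(y)+y_iv.
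\end{equation}

If $G(L)=\Z^n$, then $\iota_i^*\delta_s(e_i)=0$ for every $i$. By \eqref{eq:restrict}, this says that $s=p_i^*s$. Therefore $s=(p_1\circ\dots\circ p_n)^*s=0$, because that composition is constant. So $L$ is standard by (S1). The converse in (ii) is given by the translations of $\T^n$.

Finally, let $s=u^*[\Sigma]$ and $v=(v_1,\dots,v_n)\in\ker\delta_s$. The two maps in \eqref{eq:restrict} have degrees $0$ and $v_i$. Maps $\T^n\to\S^n$ are classified by their degree, so
$$
0=\iota_i^*\delta_s(v)=u^*(v_i[\Sigma]).
$$
The top cell of $\T^n$ splits off stably and $Y$ is an infinite loop space, so $u^*\colon\pi_n(Y)\to[\T^n,Y]$ is injective. Hence $k$ divides every $v_i$, and (iii) follows.
\end{proof}

\section{The Pointed Monodromy}\label{sec:monodromy}

Let $\K$ be an SRF on $X$. We fix a principal leaf $L$ and a point $x\in L$. We write $\Diff(L,x)$ for the group of diffeomorphisms fixing $x$, and $\Mod(L,x)=\pi_0\Diff(L,x)$.

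\subsection{The class of the regular stratum}
Because of the exceptional leaves, $R$ need not be a bundle over its leaf space. We use instead the graph $\mathcal G$ of the foliation on $R$ (see \cite{Win}). Its elements are the paths contained in leaves, two of them being identified when they have the same endpoints and the same holonomy. Let $\pi\colon\mathcal G\to R$ assign to each path its initial point.

Over the neighbourhood \eqref{eq:reeb}, the map $\pi$ is
$$
(\widetilde L_0\times\widetilde L_0\times\D)/\Gamma\longrightarrow(\widetilde L_0\times\D)/\Gamma,\qquad[y,y',z]\longmapsto[y,z].
$$
So $\pi$ is a smooth fibre bundle, whose fibre over a point is the holonomy covering of the leaf through that point. The constant paths form a smooth section. As $R$ is connected and the fibre over $x$ is $(L,x)$, we obtain a bundle with structure group $\Diff(L,x)$. It also follows that all principal leaves are diffeomorphic.

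\begin{definition}
The {\em pointed monodromy} of $\K$ is the monodromy homomorphism of this bundle,
$$
\rho_R\colon\pi_1(R,x)\longrightarrow\Mod(L,x).
$$
\end{definition}

Its conjugacy class is an element of the nonabelian cohomology set $H^1(R;\Mod(L,x))$. We say that a free loop $\gamma\colon\S^1\to R$ is {\em inessential} if $\gamma^*\mathcal G$ is trivial as a bundle with section. Equivalently, the conjugacy class determined by $\gamma$ lies in $\ker\rho_R$.

\begin{lemma}\label{lem:leafloop}
A smooth loop $\gamma$ contained in a principal leaf $L_1$ is inessential if and only if $[\gamma]\in G(L_1)$.
\end{lemma}
\begin{proof}
The restriction of $\mathcal G$ to $L_1$ is $L_1\times L_1\to L_1$, with the diagonal section. So $\gamma^*\mathcal G$ is $\S^1\times L_1$, with section $t\mapsto(t,\gamma(t))$. A trivialization is a smooth family $\varphi_t\in\Diff(L_1)$, $t\in\S^1$, such that $\varphi_t(\gamma(0))=\gamma(t)$. Replacing it by $\varphi_t\circ\varphi_0^{-1}$, we get a loop of diffeomorphisms with trace $[\gamma]$.

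Conversely, if $[\gamma]\in G(L_1)$, then $\gamma$ is homotopic in $L_1$ to a loop $t\mapsto\varphi_t(\gamma(0))$. That loop is inessential by the same description, and hence so is $\gamma$.
\end{proof}

\subsection{Extension across the singular strata}
We first study the class on the circle bundles of Lemma~\ref{lem:circle}.

\begin{proposition}\label{prop:meridian}
Suppose that $L$ is a homotopy torus. Then the meridians of the strata of codimension two are inessential.
\end{proposition}
\begin{proof}
Let $L_1\to B$ be the circle bundle given by Lemma~\ref{lem:circle}, and let $\mu\in\pi_1(L_1)$ be the class of a fibre. We claim that this bundle is orientable.

Otherwise $\mu$ is conjugate to $\mu^{-1}$. Since $\pi_1(L_1)$ is free abelian, $\mu$ is then trivial, and $\pi_1(L_1)\to\pi_1(B)$ is an isomorphism. So the pull-back of the bundle to the universal covering $\widetilde B$ has as total space the universal covering of $L_1$, which is contractible. The Gysin sequence gives $H^{2j}(\widetilde B;\Z)\cong\Z$ for all $j\ge0$. This is impossible for a manifold, and the claim follows.

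The structure group thus reduces from $\OO(2)$ to $\SO(2)$. Hence the fibres are the orbits of a smooth free circle action on $L_1$. This action is a loop of diffeomorphisms with trace $\mu^{\pm1}$, and Lemma~\ref{lem:leafloop} applies.
\end{proof}

\begin{theorem}\label{th:gluing}
Let $\K$ be an SRF with compact leaves on a closed manifold $X$, whose principal leaf $L$ is a homotopy torus. Then there is a unique homomorphism
$$
\rho_X\colon\pi_1(X,x)\longrightarrow\Mod(L,x)
$$
which induces $\rho_R$ on the regular stratum. The kernel of its composition with $\pi_1(L,x)\to\pi_1(X,x)$ is $G(L)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:position}, the group $\pi_1(X,x)$ is the quotient of $\pi_1(R,x)$ by the normal subgroup generated by the meridians. By Proposition~\ref{prop:meridian}, $\rho_R$ vanishes on that subgroup. This gives existence and uniqueness. The last assertion is Lemma~\ref{lem:leafloop}.
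\end{proof}

\section{Principal Leaves}\label{sec:principal}

Theorem~\ref{th:gluing} gives the restrictions on principal leaves. To see that there are no others we use surgery on the leaf space, which will also serve in Section~\ref{sec:exceptional}.

\begin{lemma}\label{lem:surgery}
Let $\F$ be a regular Riemannian foliation with compact leaves, of codimension $d\ge4$, on a closed connected manifold $X_0$. Suppose that the manifold $U$ of its principal leaves is orientable. Let $c_1,\dots,c_m$ be disjoint embedded circles in $U$, and let $\psi_j\colon\S^1\times L\to X_0$ be a smooth trivialization of the bundle of principal leaves over $c_j$.

Then there is a closed manifold $X$ with a regular Riemannian foliation by compact leaves, of codimension $d$, such that:
\begin{enumerate}[{\rm(i)}]
\item it is obtained from $\F$ by removing the leaves over small neighbourhoods of the $c_j$ and adding principal leaves diffeomorphic to $L$;
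\item $\pi_1(X)$ is the quotient of $\pi_1(X_0)$ by the normal subgroup generated by the loops $\psi_j(\S^1\times\{x\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $U$ is orientable, the circles have disjoint tubular neighbourhoods $\S^1\times\D^{d-1}$. Each $\psi_j$ extends to a trivialization $\S^1\times\D^{d-1}\times L$ over the corresponding neighbourhood. We replace this piece by $\D^2\times\S^{d-2}\times L$, foliated by the copies of $L$, gluing by the identity of $\S^1\times\S^{d-2}\times L$.

The leaf space has only been changed in its manifold part. So we can choose a transverse metric which is the old one away from the surgeries, and the new foliation is Riemannian.

The submanifolds $\psi_j(\S^1\times L)$ have codimension $d-1\ge3$, so removing their neighbourhoods does not change the fundamental group. Since $\S^{d-2}$ is simply connected, the homomorphism
$$
\pi_1(\S^1\times\S^{d-2}\times L)\longrightarrow\pi_1(\D^2\times\S^{d-2}\times L)
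$$
is onto, with kernel generated by the factor $\S^1$. Van Kampen's theorem gives (ii).
\end{proof}

\begin{biskernel}
Let $L$ be a homotopy torus and $H$ a subgroup of $\pi_1(L)$. Then $L$ is a principal leaf of an SRF with compact leaves on some closed manifold $X$ with $H=\ker(\pi_1(L)\to\pi_1(X))$ if and only if $H\subset G(L)$.
\end{biskernel}
\begin{proof}
The condition is necessary by the last assertion of Theorem~\ref{th:gluing}.

For the converse, choose generators $v_1,\dots,v_m$ of $H$ and loops of diffeomorphisms $\varphi^j_t$ with traces $v_j$. Foliate $X_0=\S^4\times L$ by the copies of $L$. Take disjoint embedded circles $c_j$ in $\S^4$, and put $\psi_j(t,y)=(c_j(t),\varphi^j_t(y))$. The loop $\psi_j(\S^1\times\{x\})$ represents $v_j\in\pi_1(X_0)=\pi_1(L)$. Lemma~\ref{lem:surgery} gives a manifold $X$ with $\pi_1(X)=\pi_1(L)/H$, in which the inclusion of a leaf induces the quotient map.
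\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By Theorem~\ref{th:kernel} and Proposition~\ref{prop:compute}(iii), the image of $\pi_1(L)$ in $\pi_1(X)$ is $\Z^n/H$ for some $H\subset k\Z^n$. For the examples, take $H=k\Z^n$ in the previous construction.
\end{proof}

\begin{bisprincipal}
Let $L$ be a principal leaf, of dimension $n$, of an A-foliation on a closed simply connected manifold $X$. If $n\neq4$, then $L$ is diffeomorphic to $\T^n$. If $n=4$, then $\S^1\times L$ is diffeomorphic to $\T^5$.
\end{bisprincipal}
\begin{proof}
The fundamental group of a closed aspherical manifold is finitely generated and torsion-free. By Theorem~\ref{th:GR}, $\pi_1(L)$ is therefore free abelian, and $L$ is a homotopy torus.

For $n\le3$ every homotopy torus is standard, by the classification of curves and surfaces and the geometrization of $3$-manifolds. Let $n\ge5$. As $X$ is simply connected, the homomorphism $\rho_X$ of Theorem~\ref{th:gluing} is trivial. Hence $G(L)=\pi_1(L)$, and $L$ is standard by Proposition~\ref{prop:compute}(ii).

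For $n=4$, consider on $\S^2\times X$ the product of the given foliation with the orbits of the rotations of $\S^2$ around an axis. It is an A-foliation with principal leaf $\S^1\times L$, to which the previous case applies.
\end{proof}

\begin{remark}\label{rem:four}
Theorem~\ref{th:kernel} holds in every dimension. So a homotopy $4$-torus $L$ is a principal leaf on some closed simply connected manifold if and only if $G(L)=\pi_1(L)$. We do not know whether this condition forces $L$ to be standard.
\end{remark}

\section{Exceptional Leaves}\label{sec:exceptional}

Lemma~\ref{lem:leafloop} concerns principal leaves only. Over an exceptional leaf the fibre of $\mathcal G$ is a finite covering of the leaf, and a smoothing invariant can disappear in such a covering. We now show that this leaves room for every exotic torus.

\begin{bisexotic}
Every exotic torus $L'$ of dimension $n\ge5$ is a leaf of a regular A-foliation of codimension $2n-2$ on a closed simply connected manifold. If $L'=\T^n\#\Sigma$, then the codimension can be taken to be $4$.
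\end{bisexotic}
\begin{proof}
Write $L'=\T^n_{\theta}$ and $s=s(\theta)$. The map $s$ lifts to the $(j-1)$-connected covering of $Y$ for $j=3$, because $Y$ is $2$-connected. If $L'=\T^n\#\Sigma$, then $s$ factors through $\S^n$ and we take $j=n$ instead. Put $r=n-j+2$, so that $r=n-1$ or $r=2$, respectively.

Lemma~\ref{lem:cover} of the Appendix provides an integer $q\ge2$ with the following property. If $A=\operatorname{diag}(q,\dots,q,1,\dots,1)$, with $r$ entries equal to $q$, then
\begin{equation}\label{eq:null}
W\to Y,\quad(t,y)\mapsto s(Ay+tv),\quad\text{is null-homotopic for every }v\in\Z^n.
\end{equation}
We proceed in three steps.

\smallskip
$\bullet$ {\em A foliation containing $L'$}. Let $N=\S^{2r}\subset\C^r\oplus\R$. We let $w\in\Z^n$ act on $N$ by multiplying the $l$-th complex coordinate by $\exp(2\pi\sqrt{-1}\,w_l/q)$, for $l=1,\dots,r$. This gives a faithful, isometric and orientation preserving action of $\Gamma=\Z^n/A\Z^n$. The group $\Gamma$ fixes the two poles, and it acts freely precisely on the connected open set $N_0$ where no complex coordinate vanishes.

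Let $\widetilde L'$ be $\R^n$ with the smooth structure lifted from $\theta$, and put
$$
X_0=(\widetilde L'\times N)/\Z^n,\qquad w\cdot(y,z)=(y+w,w\cdot z).
$$
This is a closed smooth manifold with fundamental group $\Z^n$. The images of the sets $\widetilde L'\times\{z\}$ form a Riemannian foliation of codimension $2r\ge4$. Its leaves are finite coverings of $L'$, and the leaf over a pole is $L'$ itself. The manifold of principal leaves is $U=N_0/\Gamma$, which is orientable.

\smallskip
$\bullet$ {\em Trivializations over $n$ circles}. Since $N_0$ is connected, for $i=1,\dots,n$ there is a smooth path $z_i\colon\R\to N_0$ with $z_i(t+1)=e_i\cdot z_i(t)$. By general position, we may assume that these paths project to disjoint embedded circles $c_i$ in $U$. The formula
$$
h_i(t,y)=[Ay+te_i,\,z_i(t)]
$$
defines a homeomorphism from $W$ onto the union $W_i\subset X_0$ of the leaves over $c_i$, and it sends $\{t\}\times\T^n$ to the leaf over $c_i(t)$.

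The map $W_i\to\S^1\times L'$ given by $[y,z_i(t)]\mapsto(t,y)$ is a smooth covering. Its composition with $h_i$ is $E_i(t,y)=(t,Ay+te_i)$. So the smooth structure of $W_i$ corresponds under $h_i$ to the sliced structure $\Theta_i=E_i^*(\S^1\times\theta)$. By (S1) and \eqref{eq:null}, we have
$$
s(\Theta_i)=(\pr\circ E_i)^*s=0.
$$
By (S3), there is a diffeomorphism $g_i$ from the standard $W$ to $W_{\Theta_i}$, over $\S^1$ and homotopic to the identity. Then $\psi_i=h_i\circ g_i$ is a smooth trivialization of the bundle of principal leaves over $c_i$, with fibre the standard torus.

\smallskip
$\bullet$ {\em Surgery}. The loop $\psi_i(\S^1\times\{0\})$ is freely homotopic to $t\mapsto[te_i,z_i(t)]$, which represents $e_i\in\pi_1(X_0)$. So Lemma~\ref{lem:surgery}, applied to $\psi_1,\dots,\psi_n$, yields a closed simply connected manifold with a regular Riemannian foliation of codimension $2r$. Every leaf is either a standard torus or a leaf of $X_0$, and hence is compact and aspherical. The leaves over the poles have not been removed, so $L'$ is a leaf.
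\end{proof}

\begin{remark}
In accordance with Theorem~\ref{th:principal}, the principal leaves of these foliations are standard. Taking the product with the rotations of $\S^2$, we see that every exotic torus of dimension at least five is also a singular leaf of an A-foliation on a closed simply connected manifold.
\end{remark}

\begin{example}\label{ex:eleven}
Let $\Sigma$ be a generator of the group of homotopy $7$-spheres, which has order $28$ \cite{KM}, and let $L'=\T^7\#\Sigma$. By Proposition~\ref{prop:compute}, $L'$ is an exotic torus. By Corollary~\ref{cor:order}, if $L'$ is a principal leaf on a closed manifold with finite fundamental group, then the order of that group is a multiple of $28^7$.

Nevertheless, $L'$ is an exceptional leaf of an A-foliation of codimension four on a closed simply connected $11$-manifold. This foliation is not given by a smooth action of a compact Lie group. Indeed, a compact connected Lie group acting effectively on a closed aspherical manifold is a torus \cite{CR}, so an aspherical orbit is always a standard torus.
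\end{example}

\section{Appendix}

Here we prove the statement \eqref{eq:null}. We keep the notation of Section~\ref{sec:tori}, and we denote by $Y_i$ the $(i-1)$-connected covering of $Y$.

\begin{lemma}\label{lem:cover}
Let $3\le j\le n$ and $r=n-j+2$. Suppose that $s\colon\T^n\to Y$ lifts to $Y_j$. Then there is an integer $q\ge2$ such that, for $A=\operatorname{diag}(q,\dots,q,1,\dots,1)$ with $r$ entries equal to $q$, the map
$$
W\longrightarrow Y,\qquad(t,y)\longmapsto s(Ay+tv),
$$
is null-homotopic for every $v\in\Z^n$.
\end{lemma}
\begin{proof}
Let $m\ge2$ be a common multiple of the orders of the finite groups $\pi_i(Y)$, $i\le n+1$. Define $f\colon W\to W$ by
$$
f(t,y)=(t,my_1,\dots,my_r,y_{r+1},\dots,y_n).
$$
The group $H^i(W;\Z)$ is free, with a basis formed by the exterior monomials of degree $i$ in $dt,dy_1,\dots,dy_n$. Exactly $1+(n-r)=j-1$ of these generators are fixed by $f^*$, and the others are multiplied by $m$. For $i\ge j$ every monomial contains one of the latter. Therefore
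\begin{equation}\label{eq:kill}
f^*=0\quad\text{on }H^i(W;\pi_i(Y)),\qquad j\le i\le n+1.
\end{equation}

Consider the fibration $Y_{i+1}\to Y_i\to K(\pi_i(Y),i)$. The obstruction to lifting a map $g\colon W\to Y_i$ to $Y_{i+1}$ is a class in $H^i(W;\pi_i(Y))$, which is natural in $W$. By \eqref{eq:kill}, the map $g\circ f$ lifts to $Y_{i+1}$ whenever $j\le i\le n+1$.

Now $s\circ a_v$ lifts to $Y_j$. Applying the previous step for the $r$ values $i=j,\dots,n+1$, we find that $s\circ a_v\circ f^r$ lifts to $Y_{n+2}$. That space is $(n+1)$-connected and $W$ has dimension $n+1$, so the map is null-homotopic. For $q=m^r$ it is the map of the statement.
\end{proof}

\end{document}
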